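# On weak approximation for Kummer surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $E$ be an elliptic curve over $\mathbb Q$ with a rational point of order two and $j(E)\ne1728$. We prove that the Kummer surface of $E\times E$ satisfies weak approximation at the primes outside a set of density zero.

## 1. Introduction

Let $E$ be the elliptic curve
$$y^2=f(x),\qquad f(x)=x(x^2+ax+b),\qquad a,b\in\mathbb Z,\quad ab(a^2-4b)\neq0 .$$
Every elliptic curve over $\mathbb Q$ with a rational point of order two and $j\ne1728$ has such an equation. Put $A=E\times E$, and let $X$ be the minimal resolution of $A/\pm1$. It is a K3 surface with rational points. One may ask for which sets $S$ of primes the diagonal map
$$X(\mathbb Q)\longrightarrow\prod_{p\in S}X(\mathbb Q_p)$$
has dense image. A. Skorobogatov [Sk] conjectured that the Brauer–Manin obstruction is the only obstruction to weak approximation on a K3 surface. By the finiteness theorem of [SZ], this predicts that $S$ may contain all but finitely many primes. We prove the prediction up to a set of density zero.

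**Theorem 1.1.** *There is a set $\Sigma$ of primes, of natural density zero, such that $X(\mathbb Q)$ is dense in $\prod_{p\notin\Sigma}X(\mathbb Q_p)$.*

The theorem is unconditional. We do not prove that $\Sigma$ can be taken finite; see Section 3.

Density at a single prime was studied by P. Swinnerton-Dyer [SD], who treated $p=2$ on some diagonal quartics. R. Pannekoek [Pa] related density on the Kummer surface of $E\times E$ to the quadratic twists of $E$. He found one curve for which density holds simultaneously at 331 primes.

The closest work is that of A. Konstantinou, G. Navone and H. Spencer [KNS]. For curves without complex multiplication and with a rational point of order two, they prove density at each large prime separately ([KNS], Theorem 1.2). For curves without complex multiplication and without such a point, they construct an infinite set of primes at which density holds simultaneously ([KNS], Theorem 1.3). In that construction the orders of the reductions must be pairwise coprime away from a fixed finite set of primes, because the rational points come from two points on a single twist. Theorem 1.1 needs no coprimality and gives simultaneous density on a set of density one. It does not contain their result on single primes.

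We let $GL_2(\widehat{\mathbb Z})$ act on the closure of $X(\mathbb Q)$, together with an involution of $X$ which changes the twist. The factor $GL_2(\mathbb Z_p)$ and its conjugates then move a point at $p$ without moving it at any smaller prime. To control orbits modulo $p$ we treat small, intermediate and large orders separately, as J. Bourgain, A. Gamburd and P. Sarnak [BGS] did for the Markoff surface. The deep results used are Weil's bound for character sums [We], Raynaud's theorem on torsion points [Ra], and Ford's estimate for divisors of shifted primes [Fo].

## 2. Proof of Theorem 1.1

Implied constants may depend on $a,b$ and on fixed small parameters. The letters $p,q$ denote primes larger than a constant $p_0\geq 7$, which depends only on $a,b$ and is enlarged when necessary.

The surface $X$ has the affine model $z^2=f(x_1)f(x_2)$, and $(x_1,x_2)$ defines a morphism $X\to\mathbb P^1\times\mathbb P^1$. For $T\in A[2]$ let $\Theta_T\cong\mathbb P(\operatorname{Lie}A)$ be the exceptional curve above $T$, and put $\Theta=\Theta_0$. Points of these sixteen curves are called *exceptional*.

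Let $e,e'$ be the roots of $x^2+ax+b$. Put
$$\mu=x_1+x_2+a,\qquad \nu=ax_1x_2+b(x_1+x_2),\qquad \lambda=(e'x_1-ex_2)(ex_1-e'x_2),$$
$$s=-b\mu/\nu,\qquad \kappa=-b^2\mu\lambda/\nu^3 .$$
Expanding gives
$$sx_1-e=-e\,(x_1-e')(e'x_1-ex_2)/\nu, \tag{2.1}$$
together with the identities obtained by exchanging $e$ with $e'$, or $x_1$ with $x_2$. Hence $f(sx_i)=\kappa f(x_i)$ for $i=1,2$.

**Lemma 2.2.** *The formula $\sigma(x_1,x_2,z)=(sx_1,sx_2,\kappa z)$ defines an involution of $X$, which extends to the smooth model over $\mathbb Z_p$. The curve $\sigma(\Theta)$ maps onto the conic $\nu=0$. For $T=((e,0),(e',0))$, the curve $\sigma(\Theta_T)$ maps onto the line $e'x_1=ex_2$. Both assertions also hold modulo $p$.*

*Proof.* The substitution $x_i\mapsto sx_i$ takes $\mu$ to $-\lambda/\nu$ and $\nu$ to $sb\lambda/\nu$, hence $s$ to $1/s$. So $\sigma$ is a birational involution. It is biregular because $X$ is a K3 surface, and it spreads out away from finitely many primes.

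A curve above $\nu=0$ is sent into the fibre above $(\infty,\infty)$, which is $\Theta$. By (2.1), a curve above the line is sent into the fibre above $(e,e')$, which is $\Theta_T$. $\square$

Let $E^d$ be the curve $dy^2=f(x)$. A non-exceptional point of $X(\mathbb Q_p)$ has the form $\pm(P,Q)$ with $P,Q\in E^d(\mathbb Q_p)$, for a unique square class $d$. Let $E^\pm\subset E(\overline{\mathbb F}_p)$ be the subgroups on which Frobenius acts as $\pm1$. They are the groups of $\mathbb F_p$-points of $E$ and of its quadratic twist. Their orders are even and less than $2p$. Therefore
$$\text{every prime factor of }|E^+|\,|E^-|\text{ is smaller than }p. \tag{2.3}$$
The group $E^d(\mathbb Q_p)$ is the product of $\mathbb Z_p$ with $E^+$ or $E^-$ if $d$ is a unit, and with $E[2](\mathbb F_p)$ if $d$ has odd valuation. In particular it is a $\widehat{\mathbb Z}$-module.

Let $M=(M_\ell)$ be a $2\times2$ matrix over $\widehat{\mathbb Z}$ with $\det M_\ell\neq0$ for every prime $\ell$. It acts on pairs $(P,Q)$, viewed as columns. We let it send an exceptional point $(T,v)$ of $X(\mathbb Q_p)$ to $(MT,M_pv)$. We say that $M$ is *defined at* $u\in X(\mathbb Q_p)$ if $u$ is exceptional or $Mu\notin A[2]$. Invertible matrices are defined everywhere, so $L=GL_2(\widehat{\mathbb Z})$ acts on $X(\mathbb Q_p)$.

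Let $\tau$ be the involution of $X$ induced by $(P,Q)\mapsto(P+T_0,Q)$, where $T_0=(0,0)\in E[2]$. Let $G$ be the free product of $L$, $\langle\sigma\rangle$ and $\langle\tau\rangle$, and let $G_0$ be the subgroup generated by $L$ and $\sigma$. For a finite set $S$ of primes larger than $p_0$, let $R_S$ be the closure of $X(\mathbb Q)$ in $\prod_{p\in S}X(\mathbb Q_p)$.

**Lemma 2.4.** *If $u\in R_S$ and $M$ is defined at every component of $u$, then $Mu\in R_S$. In particular $R_S$ is stable under $G$.*

*Proof.* Choose nonsingular integer matrices $M^{(k)}$ converging to $M$. Each is an étale isogeny of $A$, and so induces a rational self-map of $X$ over $\mathbb Q$ which is regular wherever $M^{(k)}$ is defined. For large $k$ this includes all components of $u$. Hence $M^{(k)}u\in R_S$, and these points converge to $Mu$. $\square$

A non-exceptional point with exceptional reduction has the form $T+(P,Q)$, with $P,Q$ in the kernel of reduction over $\mathbb Q_p(\sqrt d)$. Its reduction is $(T,[\log P:\log Q]\bmod p)$. It follows that $G$ acts on $X(\mathbb F_p)$ by the same rules, and that reduction is equivariant. We call its fibres *discs*. Let $N_p$ be the normal closure in $G$ of the factor $GL_2(\mathbb Z_p)$ of $L$.

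**Lemma 2.5.** *The group $N_p$ acts trivially on $X(\mathbb Q_q)$ for $q<p$. Each disc above $G\cdot\Theta(\mathbb F_p)$ lies in one $N_p$-orbit.*

*Proof.* The first assertion follows from (2.3) for $q$. The set $\Theta(\mathbb F_p)$ is one $L$-orbit and $N_p$ is normal, so it suffices to treat the disc $D$ above a non-exceptional point of $\sigma(\Theta)(\mathbb F_p)$.

The logarithm identifies $D$ with $(p\mathbb Z_p)^2$. The group $GL_2(\mathbb Z_p)$ is transitive on the complement of $D'=(p^2\mathbb Z_p)^2$, and $D'$ is a single class modulo $p^2$.

Let $u\in D'$. Then $\sigma u$ reduces to $\Theta$, and by symmetry we may assume that its slope $\log P/\log Q$ lies in $\mathbb Z_p$. (On $\Theta$ itself the slope is the usual coordinate.) The slope modulo $p^2$ depends only on the point modulo $p^2$. Indeed, if $t=-x/y$, then $t(P)/t(Q)$ and $t(Q)^2$ are local coordinates on the model, and the formal logarithm satisfies $(\log t)/t\equiv1+c_1t^2\pmod{p^2}$ for $t^2\in p\mathbb Z_p$, with $c_1\in\mathbb Z_p$.

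The matrix $M=\begin{pmatrix}1&p\\0&1\end{pmatrix}\in GL_2(\mathbb Z_p)$ preserves the disc of $\sigma u$ and adds $p$ to the slope. Hence $\sigma M\sigma u\in D\setminus D'$. $\square$

We turn to the orbits modulo $p$. For a non-exceptional point $u=\pm(P,Q)$ let $H(u)$ be the group generated by $P$ and $Q$. Let $h(u)$ be its order and $\operatorname{ord}u$ its exponent. The $L$-orbit of $u\in X(\mathbb F_p)$ comes from all pairs generating $H(u)$. If $h=h(u)$, there are at least $h\varphi(h)/2$ such pairs. Let $F$ be the $L$-orbit on which $H(u)=E^+$.

Let $m^\pm$ be the largest integer with $E[m^\pm]\subset E^\pm$ and prime to $p$. Thus $E^\pm$ has exponent $|E^\pm|/m^\pm$. Put $m_p=\operatorname{lcm}(m^+,m^-)$.

We shall study $\sigma(P,Q)$ with $Q$ fixed. Put $k=\overline{\mathbb F}_p$. Call $Q=(x_2,y_2)\in E(k)$ *admissible* if the following eight values of $x_1$ are distinct:
$$0,\ e,\ e',\ \infty;\qquad -x_2-a,\quad \frac{-bx_2}{ax_2+b},\quad \frac{e}{e'}x_2,\quad \frac{e'}{e}x_2. \tag{2.6}$$
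The last four are distinct nonconstant Möbius functions of $x_2$, so all but $O(1)$ points are admissible. They are the zeros and poles of $\kappa$, all of odd order.

For admissible $Q$ let $Z$ be the smooth projective curve given by $y_1^2=f(x_1)$, $w^2=\kappa$. It has genus $5$. It carries three maps to $E$,
$$\alpha_0=(x_1,y_1),\qquad \alpha_1=(sx_1,wy_1),\qquad \alpha_2=(sx_2,wy_2),$$
of degrees $2,4,2$. Outside $O(1)$ points, $\sigma(\alpha_0,Q)=\pm(\alpha_1,\alpha_2)$.

If $Q\in E^d(\mathbb F_p)$ and $d'\in\mathbb F_p^\times$, we use the model $dy_1^2=f(x_1)$, $d'w^2=d\kappa$. Then $\alpha=(\alpha_0,\alpha_1,\alpha_2)$ maps $Z(\mathbb F_p)$ to
$$\Delta=E^d(\mathbb F_p)\times E^{d'}(\mathbb F_p)^2 .$$

For each root $r\in\mathbb F_p$ of $f$, the Legendre symbol of $d(x-r)$ extends to a character $\chi_r$ of $E^d(\mathbb F_p)$. These are all its characters of order two. The image $V$ of $\chi=(\chi_r)_r$ is independent of $d$. It is $\{\pm1\}$ if $e\notin\mathbb F_p$, and otherwise it is the group of triples of signs with product $1$.

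Let $\theta$ be the automorphism of $V$ exchanging the components $e$ and $e'$. Let $c\in V$ have component $1$ at $0$ and $\left(\frac{-b}p\right)$ at $e,e'$. Both are trivial if $|V|=2$. Put $\iota(P,Q)=\chi(P)\,\theta\chi(Q)$ and
$$\Delta_Q=\{(P,P',Q')\in\Delta:\ \iota(P',Q')=c\,\theta\iota(P,Q)\}.$$
For $\Phi:\Delta\to\mathbb C$ let $\|\Phi\|$ be the sum of the absolute values of the coefficients in its expansion in characters. This norm is submultiplicative, and the indicator of a subgroup has norm $1$.

**Lemma 2.7.** *For every $\Phi$,*
$$\sum_{\zeta\in Z(\mathbb F_p)}\Phi(\alpha(\zeta))=\frac{|Z(\mathbb F_p)|}{|\Delta_Q|}\sum_{\Delta_Q}\Phi+O(\|\Phi\|\sqrt p).$$

*Proof.* Let $\Lambda\subset\Delta$ be the image of $\operatorname{Jac}(Z)(\mathbb F_p)$. Then $\alpha(Z(\mathbb F_p))$ lies in one coset of $\Lambda$. By Weil's bound for unramified characters [We], a character which is nontrivial on $\Lambda$ has sum of absolute value at most $8\sqrt p$ over $Z(\mathbb F_p)$. It remains to show that the coset is $\Delta_Q$.

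A product of characters $\chi_r$ of the three coordinates is trivial on $\Lambda$ exactly when the corresponding product of the functions $x_1-r$, $sx_1-r$, $sx_2-r$ is a square in $k(Z)$. Record such a product by its zeros and poles of odd order on the $x_1$-line. It is a square exactly when this set is a union of some of the two quadruples in (2.6).

By (2.1), the functions $x_1-r$ give the three partitions of the first quadruple into pairs, and the functions $sx_2-r$ give those of the second. Write $r\mapsto r'$ for the exchange of $e$ and $e'$. Again by (2.1),
$$\frac{(sx_1-r)(sx_2-r')}{(x_1-r')(x_2-r)}$$
is a square if $r=0$, and is $-b$ times a square otherwise. So the characters of order two trivial on $\Lambda$ are exactly the $\chi_{r'}(P)\chi_r(P')\chi_{r'}(Q')$. Their values on $Z(\mathbb F_p)$ are those defining $\Delta_Q$.

Finally we show that $\Lambda\supset2\Delta$. The projection of $\Lambda$ to the factor corresponding to $\alpha_i$ contains all multiples of $\deg\alpha_i$, so its index is a power of $2$. None of the characters just found involves only one coordinate, so each projection is surjective. The involutions $y_1\mapsto-y_1$ and $w\mapsto-w$, together with $-1$, show that $\Lambda$ is stable under changing the sign of any one coordinate. The inclusion follows. $\square$

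Character sums of this kind are also used in [KNS] to find generating pairs.

**Corollary 2.8.** *Fix $\varepsilon>0$. Suppose that $p$ is large and $m_p\le p^{1/4-\varepsilon}$. Then $\sigma F$ meets $F$, and every $u\in X(\mathbb F_p)$ with $h(u)\geq p^{11/20}$ lies in $G_0F$.*

*Proof.* Put $H=H(u)$ and $h=|H|$. Each class of generating pairs modulo $2H$ contains $\gg h\varphi(h)$ generating pairs. So it contains a generating pair $(P_1,Q)$ with $Q$ admissible. For this $Q$, at least $\varphi(h)/4$ points $P\in P_1+2H$ satisfy $\langle P,Q\rangle=H$. By inclusion and exclusion, the indicator $\Phi_0(P)$ of the condition $\langle P,Q\rangle=H$ has norm $p^{o(1)}$.

Take $d'=1$. First multiply $\Phi_0$ by the indicator that $P'$ has maximal order in $E^+$. The product has norm $p^{o(1)}$. It does not depend on $Q'$, so its mean on $\Delta_Q$ equals its mean on $\Delta$. The main term in Lemma 2.7 is then at least $hp^{-o(1)}$, which exceeds the error. After moving $u$ by $G_0$ we may therefore assume
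$$h\geq |E^+|/m^+\gg p^{3/4+\varepsilon}.$$

Now let $H'\subset E^+$ have index at most $2$, and multiply $\Phi_0$ by the indicator that $\langle P',Q'\rangle=H'$. On $H'^2$, the condition that a pair generates $H'/\ell H'$ has norm at most $2$ if this quotient is cyclic. Otherwise $\ell\mid m_p$ and the norm is at most $2\ell+2$. So the error in Lemma 2.7 is at most $m_p\,p^{1/2+o(1)}$. The main term is at least $hp^{-o(1)}$, provided that some generating pair of $H'$ has $\iota$-value $c\,\theta\iota(P_1,Q)$. Under this proviso, $\sigma(Lu)$ contains a point $u'$ with $H(u')=H'$.

If $|V|=2$, the generating pairs of $E^+$ take both values of $\iota$, and $\sigma(Lu)$ meets $F$.

Suppose $V=\{1,v_0,v_1,v_2\}$, where $\theta$ exchanges $v_1$ and $v_2$. Generating pairs of $E^+$ above $(v_1,v_2)$, $(v_0,v_1)$, $(v_0,v_2)$ take the values $1,v_1,v_2$. If $\chi(H)\ne1$, then $\iota$ takes at least two values on $Lu$; when $\chi(H)=\langle v\rangle$, use the pairs above $(v,1)$ and $(v,v)$. So we can arrange that $c\,\theta\iota(P_1,Q)\neq v_0$, and again $\sigma(Lu)$ meets $F$. This applies in particular to $u\in F$.

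The only case left is $\chi(H)=1$ and $c=v_0$. There we take $H'=\chi^{-1}\langle v_0\rangle$, with a generating pair above $(v_0,1)$, and apply the preceding case to $u'$. $\square$

The next lemma is proved by Stepanov's method. It is an elliptic analogue of the bounds of [HK] and [CZ] for multiplicative subgroups.

**Lemma 2.9.** *Fix $0<\delta\le1$ and put $\eta=\delta/20$. Let $H_1,H_2\subset E(k)$ be subgroups of orders $h_1,h_2\le p^{9/10}$, with $h_2\le h_1^{2-\delta}$. For each admissible $Q$,*
$$\#\{\zeta\in Z(k):\ \alpha_0(\zeta)\in H_1,\ \alpha_1(\zeta)\in H_2\}\ll h_1^{1-\eta}.$$

*Proof.* We may assume that $h_1$ is large and that $h_2>h_1^{1-\eta}$. Put
$$n_2=\lceil h_1^\eta\rceil,\qquad n_1=n_2\lceil h_2/h_1\rceil,\qquad n_0=\lfloor n_1n_2/20\rfloor,\qquad n=n_0+4n_1h_1+8n_2h_2 .$$
Then
$$n_0n_2=o(h_1),\qquad n_0<\min(h_1,h_2),\qquad n<p. \tag{2.10}$$

Let $E_i=E/H_i$. The maps $\alpha_0,\alpha_1$ induce $\psi=(\psi_1,\psi_2):Z\to E_1\times E_2$, with components of degrees $2h_1$ and $4h_2$. We must count the points with $\psi(\zeta)=0$. The graph $\Gamma$ of $\psi$ is a fibre of the smooth morphism
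$$\rho:Z\times E_1\times E_2\to E_1\times E_2,\qquad \rho(\zeta,\beta)=\beta-\psi(\zeta).$$

Fix $\zeta_0\in Z(k)$. By Riemann–Roch there is a nonzero vector field $\partial$ on $Z$ whose only pole is at $\zeta_0$, of order at most $13$. Lift it to a vector field $D$ tangent to the fibres of $\rho$. Then $D=\partial+w_1\partial_1+w_2\partial_2$, where $\partial_i$ is an invariant vector field on $E_i$ and $w_i\in H^0(Z,\mathcal O(13\zeta_0))$.

Let $t_i$ be a function of degree $2$ on $E_i$, regular at $0$. Consider
$$\Psi=\sum_{0\le i\le n_1}\ \sum_{0\le j\le n_2}a_{ij}\,t_1^it_2^j,\qquad a_{ij}\in H^0(Z,\mathcal O(n_0\zeta_0)).$$
The restriction of $D^j\Psi$ to $Z\times\{0\}$ lies in $H^0(Z,\mathcal O((n_0+14j)\zeta_0))$. Its vanishing for all $j<n_0$ imposes at most $16n_0^2$ linear conditions on at least $(n_0-4)n_1n_2>16n_0^2$ unknowns. Choose a nonzero solution $\Psi$.

Since $n_0<p$, the function $\Psi|_\Gamma$ vanishes to order at least $n_0$ wherever $\psi(\zeta)=0$, apart from $\zeta_0$ and the zeros of $\partial$. It has at most $n$ poles. If it is nonzero, the number of points to be counted is at most $n/n_0+O(1)\ll h_1^{1-\eta}$, as required.

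Suppose that $\Psi|_\Gamma=0$. Let $\xi_0,\xi_1,\xi_2$ be the numerical classes of the fibres of the projections to $Z,E_1,E_2$. The function $\Psi$ defines an effective divisor in the ample class $\xi=n_0\xi_0+2n_1\xi_1+2n_2\xi_2$. Let $W$ be an irreducible component containing $\Gamma$.

Assume first that $\rho|_W$ is dominant. Its degree is at most $\xi\cdot\Gamma=n<p$, so it is separable. Differentiating a local equation of $W$ along the fibres of $\rho$ then gives a nonzero section of $\mathcal O(W)\otimes\Omega_Z^1$ on $W$. This section vanishes on the fibre $\Gamma$. The other components of the divisor meet $W$ in effective cycles, so $W^2\xi_1\le W\xi\xi_1\le\xi^2\xi_1$. Hence
$$2h_1=\Gamma\cdot\xi_1\le W\cdot(W+8\xi_0)\cdot\xi_1\le4n_0n_2+16n_2,$$
contrary to (2.10).

Otherwise $W=\rho^{-1}(W_0)$ for a curve $W_0\subset E_1\times E_2$. Intersecting with a general curve $Z\times\{\beta\}$ gives $\deg(\beta-\psi)^*W_0\le n_0$. By the theorem of the cube, $\phi\mapsto\deg\phi^*W_0$ is a quadratic form on the maps $Z\to E_1\times E_2$ modulo constants. The involution $w\mapsto-w$ takes $(\psi_1,\psi_2)$ to $(\psi_1,-\psi_2)$, so $(\psi_1,0)$ and $(0,\psi_2)$ are orthogonal for this form. Therefore
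$$n_0\ge2h_1\,\bigl(W_0\cdot(E_1\times0)\bigr)+4h_2\,\bigl(W_0\cdot(0\times E_2)\bigr)\geq\min(h_1,h_2),$$
again contrary to (2.10). $\square$

Points of small order will be lifted to characteristic zero, in the manner of [CKSZ]. Raynaud's theorem [Ra] says that an irreducible subvariety of an abelian variety over $\overline{\mathbb Q}$ with Zariski dense torsion points is a translate of an abelian subvariety. Apply it to the surface in $A\times A$ lying above the graph of $\sigma$. Its function field is $\overline{\mathbb Q}(A)(\sqrt\kappa)$, which is ramified over $A$ along $\mu=0$. So it is not a translate of an abelian surface.

Consequently there is a curve $Y\subset A$ such that $\sigma u$ is not torsion whenever $u\notin Y$ is torsion. We take $Y$ to consist of $x_1=\infty$, $x_2=\infty$ and the zeros of a nonzero polynomial in $\mathbb Z[x_1,x_2]$ divisible by $\mu\nu\lambda f(x_1)f(x_2)$.

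For a subgroup $H\subset E(k)$ of order $h$, only $O(h)$ elements of $H^2$ lie on the reduction of $Y$. Hence we can fix $h_0\geq2$, independent of $p$, such that every such $H$ with $h>h_0$ has a generating pair outside $Y$.

For $p\nmid N$ let $K_p(N,h)$ be the number of pairs $u\in A[N](k)\setminus Y$ with $h(u)\le h$ and $\operatorname{ord}\sigma u\mid N$.

**Lemma 2.11.** *We have $\sum_{p\nmid N}K_p(N,h)\ll h^3N^{2+o(1)}$.*

*Proof.* Let $\mathcal Y$ be the set of $u\in A[N](\overline{\mathbb Q})\setminus Y$ with $h(u)\le h$. A subgroup of $(\mathbb Z/N)^2$ of order at most $h$ is determined by its intersection with one factor, its image in the other, and one of at most $h$ homomorphisms. So $|\mathcal Y|\le h^3N^{o(1)}$.

For $u\in\mathcal Y$ write $\sigma u=\pm(P',Q')$. Put $\omega(u)=x(NP')$ if $P'$ is not torsion, and $\omega(u)=x(NQ')$ otherwise. The map $\omega$ is Galois equivariant and takes values in $\mathbb Q(A[N])$. Torsion points have bounded height, so $P'$ and $Q'$ do too. Hence $\omega(u)$ has logarithmic height $O(N^2)$.

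Fix a place of $\overline{\mathbb Q}$ above each $p\nmid N$. A pair counted by $K_p(N,h)$ lifts to a unique $u\in\mathcal Y$, and $|\omega(u)|_p>1$. Since $p$ is unramified in $\mathbb Q(A[N])$, in fact $|\omega(u)|_p\geq p$. The set $\mathcal Y$ is Galois stable, so $\sum_pK_p(N,h)\log p$ is at most the sum of the heights of the $\omega(u)$. $\square$

The following lemma combines an argument of W. Duke [Du] with the use of divisors of $p-1$ as in [EM].

**Lemma 2.12.** *Fix $0<\varepsilon<1/20$. For large $x$, the number of primes $p\le2x$ with $m_p>x^{1/4-\varepsilon}$ is $O(\varepsilon^{1/12}x/\log x)$, with an absolute implied constant.*

*Proof.* The Weil pairing gives $m_p\mid p-1$. By [Fo], Theorems 1 and 6, the stated bound holds for the number of $p\le2x$ such that $p-1$ has a divisor in $(x^{1/4-\varepsilon},x^{1/4+\varepsilon}]$. So it remains to count the primes with $m=m_p>x^{1/4+\varepsilon}$.

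Let $t$ be the trace of Frobenius. Then $t\equiv\pm2\pmod{m^\pm}$ and $(m^\pm)^2\mid p+1\mp t$. Hence $m^2\mid4p-t^2$, so $m\ll\sqrt x$. The pair $(m^+,m^-)$ determines $t$ modulo $m$, and then $t$ determines $p$ modulo $m^2$. So each pair accounts for $O(x^{3/2}m^{-3})$ primes. There are $m^{o(1)}$ pairs for each $m$, and the total is $O(x^{1-\varepsilon})$. $\square$

**Proposition 2.13.** *All primes $p$ outside a set $\Sigma$ of density zero have the following properties.*

1. *The set $\sigma F$ meets $F$, and every non-exceptional $u\in X(\mathbb F_p)$ with $h(u)>h_0$ lies in $G_0F$.*
2. *Each of $|E^+|$ and $|E^-|$ has a prime factor larger than $h_0$.*

*Proof.* We count the primes in $(x,2x]$ for which one of the properties fails. There are $(\log x)^{O(1)}$ integers up to $4x$ with no prime factor larger than $h_0$. By Hasse's bound each equals $|E^\pm|$ for $O(\sqrt x)$ primes. This disposes of (2).

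By Lemma 2.12 it now suffices to show, for each fixed $0<\varepsilon<1/20$, that (1) fails for $o(x/\log x)$ primes with $m_p\le x^{1/4-\varepsilon}$. By Corollary 2.8, such a prime has a $G_0$-orbit $\mathcal O\subset X(\mathbb F_p)$ on whose non-exceptional points the maximum $h$ of $h(u)$ satisfies
$$h_0<h<p^{11/20}.$$

Suppose first that $h\le x^{1/20}$. Choose $u\in\mathcal O$ outside $Y$. The number $N=\operatorname{lcm}(\operatorname{ord}u,\operatorname{ord}\sigma u)$ is at most $x^{1/10}$, and $K_p(N,x^{1/20})\geq1$. By Lemma 2.11 there are at most $x^{9/20+o(1)}$ such primes.

Suppose now that $h>x^{1/20}$. We claim the following, for fixed $0<\gamma\le1/10$. If $u\in\mathcal O$ and $h(u)\geq h^{1-\gamma}$, then at least half of the pairs $u_1$ generating $H(u)$ lie outside $Y$ and satisfy
$$\gcd(\operatorname{ord}\sigma u_1,\ m_p)\geq h^{1-3\gamma}. \tag{2.14}$$

Put $h_1=h(u)$. Discard the $O(h_1)$ pairs which lie on $Y$ or have inadmissible second coordinate. If (2.14) fails for a remaining pair, put $r=\operatorname{ord}\sigma u_1\le h$. The first coordinate of $\sigma u_1$ lies in one of the groups $H_2=E^\pm[r]$, and
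$$|H_2|\le r\gcd(r,m_p)\le\min(h^{2-3\gamma},\,hm_p)\le\min(h_1^{2-\gamma},\,p^{4/5}).$$
As $r$ divides $|E^\pm|$, there are $x^{o(1)}$ such groups. By Lemma 2.9 each accounts for $O(h_1^{2-\gamma/20})$ pairs. Since $h_1>x^{1/25}$, the total is negligible compared with $h_1\varphi(h_1)$. This proves the claim.

Take $\gamma=\varepsilon/50$. Applied to a point with $h(u)=h$, the claim gives $u'\in\mathcal O$ with $\gcd(\operatorname{ord}u',m_p)\geq h^{1-3\gamma}$. In particular $h(u')\geq h^{1-3\gamma}$ and $h\le m_px^{3\gamma}$.

Apply the claim again, to $u'$ and with $3\gamma$ in place of $\gamma$. For each resulting pair $u_1$,
$$N=\operatorname{lcm}(\operatorname{ord}u_1,\operatorname{ord}\sigma u_1)\le m_p\,h^{3\gamma}h^{9\gamma}\le x^{1/4-\varepsilon+12\gamma}.$$
This number divides $|E^+||E^-|$, so it takes $x^{o(1)}$ values. One of them therefore satisfies $K_p(N,h)\geq h^2x^{-7\gamma}$.

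For fixed $N$ and $h$ in a fixed dyadic interval, Lemma 2.11 allows at most $hN^2x^{7\gamma+o(1)}$ such primes. Summing over $N$ and the dyadic intervals gives
$$x^{1-4\varepsilon+46\gamma+o(1)}=O(x^{1-3\varepsilon}).\qquad\square$$

*Proof of Theorem 1.1.* Take $\Sigma$ from Proposition 2.13 and add the primes up to $p_0$. Let $S$ be a finite set of primes disjoint from $\Sigma$. We must show that $R_S=\prod_{p\in S}X(\mathbb Q_p)$. Put $\Omega_p=GF\subset X(\mathbb F_p)$, and let $U_p$ be its preimage in $X(\mathbb Q_p)$.

**Step 1.** We show that $\Omega_p$ contains all exceptional points and that $N_p$ is transitive on $U_p$.

The group $L$ is transitive on the nonzero elements of $(E[2]/\langle T_0\rangle)^2$. Using $L$ and $\tau$, we can therefore move any exceptional point of $X(\mathbb F_p)$ to $\Theta_T$ with $T=0$ or $T=((e,0),(e',0))$. The group $GL_2(\mathbb Z_p)$ is transitive on $\Theta_T(\mathbb F_p)$. By Lemma 2.2, all but $O(1)$ of the $p+1$ points of $\sigma(\Theta_T)(\mathbb F_p)$ are non-exceptional. Only $O(1)$ points have $h(u)\le h_0$. So Proposition 2.13 gives $\Theta_T(\mathbb F_p)\subset G_0F$.

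Let $B$ be the $N_p$-orbit containing $\Theta(\mathbb F_p)$. As $N_p$ is normal, the sets $gB$ are $N_p$-orbits, and two of them coincide if they meet. The group $L$ preserves $\Theta$, so it preserves $B$.

The conic $\nu=0$ passes through $(-b/a,\infty)$ and $(\infty,-b/a)$, and $f(-b/a)\ne0$. Above each of these points lies a single point of $X$. Thus $\sigma B$ contains points $\pm(P,0)$ and $\pm(0,P)$. They are fixed by the subgroups
$$\begin{pmatrix}1&*\\0&*\end{pmatrix}\quad\text{and}\quad\begin{pmatrix}*&0\\ *&1\end{pmatrix}$$
respectively, and these generate $L$. So $L$ also preserves $\sigma B$.

It follows that $B\cup\sigma B$ is stable under $G_0$. It therefore contains $F$, which lies entirely in $B$ or entirely in $\sigma B$. Since $\sigma F$ meets $F$, we get $\sigma B=B\supset F$.

Every element of $\mathbb Z^2$ is a multiple of a primitive vector, so $E^+$ has a generating pair $(P,Q)$ with $T_0\in\langle Q\rangle$. Hence $\tau F$ meets $F$, and $\tau B=B$. We conclude that $B=\Omega_p$. By Lemma 2.5, $N_p$ is transitive on $U_p$.

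**Step 2.** We show that $G$ is transitive on $\prod_{p\in S}U_p$, and that this product lies in $R_S$.

List the primes of $S$ in increasing order. By Step 1, an element of $N_p$ moves the component at $p$ to any prescribed point of $U_p$. By Lemma 2.5 it fixes the components at the earlier primes. The later components stay in their sets $U_q$. This proves transitivity. The product contains $\Theta(\mathbb Q)$, so it lies in $R_S$ by Lemma 2.4.

**Step 3.** Let $u\in\prod_{q\in S}X(\mathbb Q_q)$, and put $S'=\{q\in S:u_q\notin U_q\}$. We prove that $u\in R_S$ by induction on $|S'|$. Step 2 is the case $S'=\emptyset$.

Moving $u$ by $G$ changes neither $S'$ nor membership in $R_S$. By the argument of Step 2 we may thus assume that $u_q\in\Theta(\mathbb Q_q)$ for all $q\in S\setminus S'$. For $q\in S'$, Step 1 and Proposition 2.13(1) show that the reduction of $u_q$ is non-exceptional and generates a group of order at most $h_0$.

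Let $p$ be the smallest prime in $S'$, and write $u_p=\pm(P,Q)$ with $P,Q\in E^d(\mathbb Q_p)$ and $d$ a unit. By Proposition 2.13(2) there is a point $T\in E^d(\mathbb Q_p)$ of prime order $\ell>h_0$. By (2.3) we have $\ell<p$. Define $u'$ by replacing $u_p$ with $\pm(P+T,Q)$. The reduction of this point generates a group of order divisible by $\ell$, so $u'_p\in U_p$. By induction $u'\in R_S$.

Let $M$ be the scalar matrix with $M_\ell=\ell$ and all other components equal to $1$. It kills $T$ and acts trivially on $\Theta$. For $q\in S'$ we have $q>\ell>h_0$, so the coordinates of $u_q$ have trivial $\ell$-primary components and are fixed by $M$. Hence $M$ is defined at every component of $u'$, and $Mu'=u$. Lemma 2.4 gives $u\in R_S$. $\square$

**Corollary 2.15.** *If no prime factor of $n$ lies in $\Sigma$, then the reduction map $X(\mathbb Q)\to X(\mathbb Z/n\mathbb Z)$ is surjective.*

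*Proof.* The model is smooth and proper at the primes dividing $n$. Apply Hensel's lemma and Theorem 1.1. $\square$

**Corollary 2.16.** *Let $S$ be a finite set of primes disjoint from $\Sigma$, and let $P_p,Q_p\in E(\mathbb F_p)$ be given for $p\in S$. There are an integer $d$, which is a nonzero square modulo each $p\in S$, and linearly independent points $P,Q\in E^d(\mathbb Q)$ which reduce to $P_p,Q_p$ for all $p\in S$, under suitable choices of $\sqrt d\bmod p$.*

*Proof.* By the Chebotarev density theorem there is a prime $q\notin\Sigma\cup S$ which splits completely in $\mathbb Q(E[11])$. Add it to $S$, with $P_q,Q_q$ a basis of $E[11]$. Lift the given pairs to $A(\mathbb Q_p)\setminus A[2]$. The map from this set to $X(\mathbb Q_p)$ is a local homeomorphism. So Theorem 1.1 gives a squarefree $d$ and points $P,Q$ with the required reductions.

The group $\langle P,Q\rangle$ maps onto $(\mathbb Z/11)^2$, and it has no $11$-torsion by Mazur's theorem [Ma]. Hence it has rank two. $\square$

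## 3. Remark on the exceptional set

Steps 1–3 apply to every large prime with the two properties in Proposition 2.13. Property (2) is needed only if $\Omega_p\ne X(\mathbb F_p)$. So $\Sigma$ could be taken finite if, for all large $p$, property (1) held and $G$ were transitive on $X(\mathbb F_p)$. We cannot prove this. Lemma 2.11 is an estimate on average over $p$, and Lemma 2.12 discards the primes at which a reduction is far from cyclic.

The hypothesis on $E$ enters in two ways. The rational point of order two makes $\sigma$ and $\tau$ defined over $\mathbb Q$, and it gives (2.3). The condition $a\ne0$ ensures that $\sigma$ does not come from an automorphism of $A$.

## References

[BGS] J. Bourgain, A. Gamburd, P. Sarnak, *Markoff triples and strong approximation*, C. R. Math. Acad. Sci. Paris 354 (2016).

[CKSZ] M.-C. Chang, B. Kerr, I. Shparlinski, U. Zannier, *Elements of large order on varieties over prime finite fields*, J. Théor. Nombres Bordeaux 26 (2014).

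[CZ] P. Corvaja, U. Zannier, *Greatest common divisors of $u-1$, $v-1$ in positive characteristic and rational points on curves over finite fields*, J. Eur. Math. Soc. 15 (2013).

[Du] W. Duke, *Almost all reductions modulo $p$ of an elliptic curve have a large exponent*, C. R. Math. Acad. Sci. Paris 337 (2003).

[EM] P. Erdős, M. R. Murty, *On the order of $a$ (mod $p$)*, CRM Proc. Lecture Notes 19 (1999).

[Fo] K. Ford, *The distribution of integers with a divisor in a given interval*, Ann. of Math. 168 (2008).

[HK] D. R. Heath-Brown, S. Konyagin, *New bounds for Gauss sums derived from $k$th powers, and for Heilbronn's exponential sum*, Q. J. Math. 51 (2000).

[KNS] A. Konstantinou, G. Navone, H. Spencer, *On the $p$-adic density of rational points on split Kummer surfaces*, arXiv:2612.02165.

[Ma] B. Mazur, *Modular curves and the Eisenstein ideal*, Publ. Math. IHÉS 47 (1977).

[Pa] R. Pannekoek, *Topological aspects of rational points on K3 surfaces*, thesis, Leiden (2013).

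[Ra] M. Raynaud, *Sous-variétés d'une variété abélienne et points de torsion*, in Arithmetic and Geometry I, Birkhäuser (1983).

[SD] P. Swinnerton-Dyer, *Density of rational points on certain surfaces*, Algebra Number Theory 7 (2013).

[Sk] A. Skorobogatov, *Diagonal quartic surfaces*, Oberwolfach Report 33 (2009).

[SZ] A. Skorobogatov, Yu. Zarhin, *A finiteness theorem for the Brauer group of abelian varieties and K3 surfaces*, J. Algebraic Geom. 17 (2008).

[We] A. Weil, *Sur les courbes algébriques et les variétés qui s'en déduisent*, Hermann (1948).
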